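# Strong convergence of the homotopy analysis method for stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homotopy analysis method is studied to all orders for the Langevin equation with cubic drift and Gaussian white noise, and for the stochastic quantization of the quartic scalar field on an arbitrary finite lattice. It is shown that the series with fixed control parameters diverges factorially. An explicit order-dependent choice is then given for which the approximants converge to the random solution itself, in the $p$-th mean and almost surely, at every coupling. The error at order $N$ is at most $C\exp(-\gamma N^{1/4})$, independently of the volume, and the exponent $1/4$ is exact. Stationary solutions are obtained uniformly up to the strong-coupling limit. It is also shown that no choice of the control parameters gives geometric convergence.

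## 1. Introduction

Expansions about a linear problem are the main analytical tool for nonlinear systems driven by noise, and they usually diverge. Liao's homotopy analysis method [1] offers a possible remedy, because it contains free functions with which one may try to control convergence. Janowicz and coworkers [2] applied it to the Langevin equation with cubic drift and found that the first two orders reproduce the stationary second moment very well. They fitted the free parameter to the exactly known strong-coupling limit and gave no error estimate.

Convergence proofs exist for related expansions of integrals and eigenvalues. They build on the order-dependent mappings of Seznec and Zinn-Justin [3] and cover the quartic integral [4] and the anharmonic oscillator [5]. Remez and Goldstein [6] obtained geometric convergence of the quartic partition function, uniformly in the coupling, and Ivanov and Sazonov [7] constructed convergent series for averages on finite lattices. Variational expansions have also been applied to the Fokker-Planck equation [8]. The expansion of the random solution, however, has been treated as a formal power series [9], and we know of no proof that a resummation of it converges in mean square.

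Our aim is to supply such a proof. Let $S_N$ be the approximant of order $N$, and let $\|X\|_p=\langle|X|^p\rangle^{1/p}$. For every $p\ge2$ we give explicit control functions such that

$$\|\phi-S_N\|_p\le C\exp(-\gamma N^{1/4})$$

on any finite time interval, for any coupling, either sign of the mass term and any lattice. For a positive mass term the stationary solution is covered as well. No knowledge of the exact solution enters the construction. Throughout, $C$ and $\gamma$ are positive constants, independent of $N$, which may change from line to line.

Section 2 describes the method, shows why its parameters must depend on the order, and specifies them. Section 3 proves convergence. Section 4 treats stationary solutions and the strong-coupling limit. Lower bounds on the error are derived in Section 5, and Section 6 contains some final remarks.

## 2. Homotopy analysis method with order-dependent parameters

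Let $\Lambda$ be a finite set of sites, and let $(\Delta u)(x)=\sum_yJ_{xy}[u(y)-u(x)]$ with $J_{xy}\ge0$. We consider

$$\partial_s\phi=\Delta\phi-\alpha\phi-g\phi^3+f,\qquad \langle f(x,s)f(y,s')\rangle=2v\,\delta_{xy}\delta(s-s'),\tag{1}$$

where $f$ is a centered Gaussian force, $g,v>0$, and $\alpha$ is real. For one site and $g=\lambda/6$ this is the equation of [2]. With the lattice Laplacian it is the Parisi-Wu stochastic quantization [10] of the quartic field.

As in [2], we embed (1) in the family

$$(1-q)\big[(\partial_s-\Delta+\nu(q))\phi-f\big]+q\,c(q)\big[(\partial_s-\Delta+\alpha)\phi+g\phi^3-f\big]=0,\tag{2}$$

with control functions $\nu(q)=\sum\nu_nq^n$ and $c(q)=\sum c_nq^n$. We expand $\phi=\sum\phi_nq^n$ and set $S_N=\phi_0+\dots+\phi_N$. The process $\phi_0$ is Gaussian, and $\phi_n$ is a polynomial functional of $\phi_0$ of degree at most $2n+1$.

Let us first take one site and the stationary expansion, with constant coefficients and $\nu_0>0$. Put $\sigma_0^2=v/\nu_0$ and $\xi=\phi_0(0)/\sigma_0$. For $s\le0$, $\phi_0(s)$ is the sum of $\xi\sigma_0e^{\nu_0s}$ and a process independent of $\xi$. By (2), the coefficient of $\xi^{2n+1}$ in $\phi_n(s)$ is

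$$\sigma_0\Big(-\frac{c_0g\sigma_0^2}{\nu_0}\Big)^nt_n\,e^{(2n+1)\nu_0s},\qquad t_0=1,\quad(2n+2)\,t_n=\sum_{i+j+l=n-1}t_it_jt_l .$$

The sum has $n(n+1)/2$ terms, so $t_n\ge4^{-n}$ by induction. A monic polynomial of degree $k$ in $\xi$ has mean square at least $k!$, and $(2N+1)!\ge4^N(N!)^2$. This gives our first result.

**Theorem 1.** *For one site, the stationary approximants satisfy*

$$\|S_N\|_2\ge\sqrt{v/\nu_0}\;N!\,\Big(\frac{|c_0|gv}{2\nu_0^2}\Big)^N .$$

*Hence they diverge for all fixed $\nu_0>0$ and $c_0\neq0$, whatever the higher coefficients are.*

We therefore let the trial mass grow like $\sqrt N$, as in [4, 6]. The decisive further choice is to interpolate linearly the power $3/2$ of the mass.

Fix $p\ge2$, $N\ge1$, an interval $[0,T]$, and deterministic real initial data with $|\phi(x,0)|\le M_0$. Define

$$\kappa=\max(0,T^{-1}-2\alpha),\qquad\mu=(\alpha+\kappa/2)e^{-\kappa T}>0,\qquad w(s)=e^{\kappa s}.\tag{3}$$

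If $2\alpha T\ge1$, then simply $\mu=\alpha$ and $w=1$. Let $b>\mu$ solve the self-consistent equation

$$b(1-\theta)=10^4gM^2,\qquad\theta=(\mu/b)^{3/2},\qquad M=M_0+2\sqrt{pNv/b}.\tag{4}$$

The root exists and is unique, since the left-hand side increases from $0$ to $\infty$ and the right-hand side decreases. Finally, put

$$\beta(q)=\big[(1-q)b^{3/2}+q\mu^{3/2}\big]^{2/3}=\sum_k\beta_kq^k,\qquad a(q)=\alpha+(\beta(q)-\mu)w,$$

and choose $c(q)=1$ and $\nu(q)=(a(q)-q\alpha)/(1-q)$. The constraint $\nu(1)=\alpha$ of [2] is not imposed. Equation (2) becomes

$$(\partial_s-\Delta+a(q))\phi+qg\phi^3=f.\tag{5}$$

Thus $\phi_0$ solves $(\partial_s-\Delta+a(0))\phi_0=f$ with the given initial data, and

$$(\partial_s-\Delta+a(0))\phi_n=-w\sum_{k=1}^n\beta_k\phi_{n-k}-g\sum_{i+j+l=n-1}\phi_i\phi_j\phi_l,\qquad\phi_n(\cdot,0)=0.\tag{6}$$

## 3. Convergence for equations with third-order nonlinearity

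We first show that the series converges when $\phi_0$ is suitably bounded, and then estimate the effect of the Gaussian tails. Let us introduce

$$\zeta=(1-\theta)q,\qquad\phi=100M\sqrt w\,\chi,\qquad\phi_0=100M\sqrt w\,z,\qquad\chi=z+u .$$

By (4), Eq. (5) takes the form

$$Pu+F(z+u)=z,\qquad u(\cdot,0)=0,\tag{7}$$

where

$$F(\chi)=B\chi+\zeta\chi^3,\qquad B=(1-\zeta)^{2/3},\qquad P=\frac{\partial_s-\Delta+m}{bw},\qquad m=\mu(e^{\kappa T}-e^{\kappa s})\ge0 .$$

The choice (3) was made to ensure $m\ge0$. Consequently, for $r>0$ the operator $(P+r)^{-1}$ with zero initial data has a nonnegative kernel of mass at most $1/r$. Also, $|(P+V)^{-1}\psi|\le(P+r)^{-1}|\psi|$ for every function $V\ge r$.

For $|\zeta|<1$ we have $|\arg B|<\pi/3$. We also have $|1-B|\le1$, because the Taylor coefficients of $1-B$ are nonnegative and sum to one.

Suppose that $z$ is any real continuous function with $|z|\le0.01$. We claim that (7) has a solution on $[0,T]$, holomorphic in $|\zeta|<1$, with

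$$|\chi|\le1.07 .\tag{8}$$

We use an invariant region, as in [11]. Let $K\subset\mathbb C$ be compact and convex, with $0$ in its interior. Assume that at each $u\in\partial K$ some outward normal $\mathbf n$ satisfies

$$\operatorname{Re}\big[\bar{\mathbf n}\,(F(z+u)-z)\big]>0\quad\text{for all real }|z|\le0.01 .\tag{9}$$

If $u$ reached $\partial K$, then at the first such time, and at the site concerned, the normal components of $\partial_su$, $-\Delta u$ and $mu$ would be nonnegative. This contradicts (7) and (9). Hence $u$ stays in $K$ and exists on $[0,T]$. Holomorphy follows from analytic dependence of ordinary differential equations on parameters. It remains to find $K$ for each $\zeta$. Write $\rho=|1-\zeta|$ and $\varepsilon=1-|\zeta|$.

If $\rho\ge1/8$, then $\operatorname{Re}B\ge1/8$. We take the disc $|u|\le0.19$, so that $|\chi|\le0.2$. The left-hand side of (9) is at least $0.19/8-0.01-0.2^3>0$.

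If $\rho<1/8$, we adapt an observation of Aarts, Giudice and Seiler [12]. They showed that the one-site complex Langevin process with real coupling and real noise stays in a horizontal strip if the argument of the mass is smaller than $\pi/3$ in modulus. Our coupling is complex too, and we draw the edge of the strip through the critical point of $F$:

$$\chi_*=i\sqrt{B/(3\zeta)},\qquad h=\operatorname{Im}\chi_*,\qquad K=\{|\operatorname{Re}u|\le1,\ |\operatorname{Im}u|\le h\}.$$

Here $|B|<1/4$, $|\zeta|>7/8$ and $|\arg\zeta|<0.13$, so $B/\zeta$ and $B\zeta$ lie in the right half-plane. Therefore

$$\varepsilon^{1/3}/\sqrt6\le h\le|\chi_*|<1/3 .\tag{10}$$

For real $t$ we have $F(\chi_*+t)=F(\chi_*)+t^2(3\zeta\chi_*+\zeta t)$, where

$$\operatorname{Im}F(\chi_*)=\frac{2}{3\sqrt3}\operatorname{Re}\big(\zeta^{-1/2}-\zeta^{1/2}\big)=\frac{2\varepsilon\cos(\frac12\arg\zeta)}{3\sqrt{3|\zeta|}}\ge\frac\varepsilon3,$$

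$$\operatorname{Im}(3\zeta\chi_*)=\operatorname{Re}\sqrt{3B\zeta}\ge\rho^{1/3}\ge4\rho\ge4|\operatorname{Im}\zeta| .$$

The first identity is where the power $2/3$ is used. Since $F$ is odd, we obtain

$$\pm\operatorname{Im}F(X\pm ih)\ge\varepsilon/3\qquad\text{for real }|X|\le1.01,\tag{11}$$

which is (9) on the horizontal sides.

On the right side, $0.99\le\operatorname{Re}\chi\le1.01$ and $|\operatorname{Im}\chi|\le1/3$. Thus $|\chi|\le1.07$, $\operatorname{Re}\chi^3\ge0.64$, and

$$\operatorname{Re}F(\chi)-z\ge0.64-\tfrac14(1.07)-\tfrac18(1.07)^3-0.01>0 .$$

The left side follows by symmetry, and (8) is proved.

Write $\chi[z]=\sum\chi_n[z]\zeta^n$. By Cauchy's estimate $|\chi_n[z]|\le1.07$. At $\zeta=1-\theta$, which corresponds to $q=1$, we therefore have

$$\Big|\chi[z]-\sum_{n\le N}\chi_n[z]\zeta^n\Big|\le1.07\,\theta^{-1}(1-\theta)^{N+1}.\tag{12}$$

Let us now return to the actual Gaussian $z$. It obeys

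$$\partial_sz=\Delta z-(m+bw)z+\frac{f}{100M\sqrt w}.$$

Since $w\ge1$ and $e^{s\Delta}$ is a stochastic matrix, the mean of $z$ is at most $M_0/(100M)$ in modulus, and its standard deviation is at most $\sqrt{v/b}/(100M)$. Let $\tilde z$ be $z$ clipped to $[-0.01,0.01]$, and let $d=z-\tilde z$. The clipping serves only in the proof.

A standard Gaussian variable $Z$ satisfies $\langle(|Z|-r)_+^k\rangle\le e^{-r^2/2}k^{k/2}$ for $r\ge0$, $k\ge1$. Using $r=0$ and $r=2\sqrt{pN}$, we find at every point

$$\|z\|_{4pN}\le0.01,\qquad\langle|d|^k\rangle\le100^{-k}e^{-2pN}\quad(1\le k\le4pN).\tag{13}$$

We compare first the coefficients for $z$ and $\tilde z$. With $Q=(P+1)^{-1}$, Eq. (7) reads

$$\chi=z+Q\big[(1-B)\chi-\zeta\chi^3\big].$$

Iteration expresses $\chi_n$ as a finite linear combination of integrals of products of at most $2n+1$ values of $z$. The integrals are taken against deterministic positive measures of mass at most one. Replace each integral with $k$ factors by $y^k$, and each coefficient by its modulus. The result is the coefficient $Y_n(y)$ of the formal solution of

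$$Y=y+(1-B)Y+\zeta Y^3 .$$

We now exchange the factors $z$ for $\tilde z$ one at a time. Hölder's inequality, with $d$ in $L^{2p}$ and the other factors in $L^{4pN}$, gives

$$\|\chi_n[z]-\chi_n[\tilde z]\|_p\le0.01\,e^{-N}Y_n'(0.01)\le\tfrac12e^{-N}Y_n(0.02),\qquad n\le N .$$

At $\zeta=7/8$ we have $1-B=3/4$, and $0.02+\frac34(0.1)+\frac78(0.1)^3<0.1$. By induction, all partial sums of $\sum Y_n(0.02)(7/8)^n$ are at most $0.1$. Hence

$$\sum_{n\le N}\|\chi_n[z]-\chi_n[\tilde z]\|_p\le0.05\Big(\frac{8}{7e}\Big)^N\le0.05\cdot2^{-N}.\tag{14}$$

Next we compare the exact solutions at $\zeta=1-\theta$. There everything is real and $F'\ge\theta^{2/3}$. With $\tilde\chi=\chi[\tilde z]$, subtraction of the two equations (7) gives

$$(P+V)(u[z]-u[\tilde z])=d-F(\tilde\chi+d)+F(\tilde\chi),$$

where $V\ge\theta^{2/3}$ is a difference quotient of $F$. By (8), the right-hand side is at most $7|d|+3|d|^3$ in modulus. Therefore (13) yields

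$$\|\chi[z]-\chi[\tilde z]\|_p\le0.09\,\theta^{-2/3}e^{-2N}.\tag{15}$$

Adding (12), applied to $\tilde z$, to (14) and (15), we arrive at the main result.

**Theorem 2.** *For all $g,v,T>0$, real $\alpha$, $p\ge2$ and $N\ge1$, the approximants defined by (3)–(6) satisfy*

$$\|\phi(x,s)-S_N(x,s)\|_p\le125\,M\,e^{\kappa s/2}\,\theta^{-1}\,2^{-\theta N},\qquad x\in\Lambda,\quad0\le s\le T.\tag{16}$$

*The bound depends neither on $\Lambda$ nor on $J_{xy}$.*

For large $N$, Eq. (4) gives $b\sim200\sqrt{pgvN}$, so that $M=O(N^{1/4})$ and

$$\theta N\sim\Big(\frac{\mu^2}{4\cdot10^4\,pgv}\Big)^{3/4}N^{1/4}.$$

This is the announced rate. By the Borel-Cantelli lemma, $S_N(x,s)\to\phi(x,s)$ almost surely as well.

By Hölder's inequality, correlation functions of $j\le p$ fields converge with the same exponent. One may also keep in them only the terms of total order at most $N$ in $q$, as is done in [2]. Indeed, (8) and (14) give $\|\phi_n\|_p\le115M\sqrt w\,(1-\theta)^n$ for $n\le N$. The omitted terms therefore contribute at most $[115(N+1)Me^{\kappa T/2}]^j(1-\theta)^N$.

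## 4. Stationary solutions and the strong-coupling limit

From now on $\alpha\ge0$, and we use units in which $g=v=1$. The strong-coupling limit is then $\alpha=0$. Put $J=\max_x\sum_yJ_{xy}$, and let $\phi^T$ be the solution started from zero at time $-T$.

For even $k$, Itô's formula and convexity show that $m_k=\langle(\phi^T)^k\rangle$ obeys

$$\partial_sm_k\le\Delta m_k-k\,m_k^{1+2/k}+k(k-1)\,m_k^{1-2/k}.$$

The maximum principle gives $\|\phi^T\|_k\le k^{1/4}$.

Solutions with the same force are known to synchronize in equations of this type [13]. We need a rate which is uniform in $\alpha$ and $\Lambda$, so we derive one. The difference $r=\phi'-\phi$ of two solutions satisfies

$$\partial_sr=\Delta r-Vr,\qquad\alpha+\tfrac34\phi^2\le V\le\alpha+\tfrac32(\phi^2+\phi'^2).\tag{17}$$

Put $\tau=1/(J+1)$, $\delta=\tau^3/700$ and $\delta'=(1-e^{-3\delta/4})/4$. We claim that, for every site $y$ and every interval $I$ of length $\tau$,

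$$\Big\langle e^{-\int_IV(y,s)\,ds}\;\Big|\;\text{past of }I\Big\rangle\le1-\delta'.\tag{18}$$

This is obvious for $\alpha>1$. For $\alpha\le1$, take $I=[0,\tau]$. Let $\phi^+$ start from the same state as $\phi$, with a unit force added at $y$. Then $\phi^+\ge\phi$ at all sites.

Suppose that both $\int_I\phi(y,s)^2ds$ and $\int_I\phi^+(y,s)^2ds$ are at most $\delta$. For this pair $\int_I(J+V)\,ds\le2$, so that $\phi^+(y,s)-\phi(y,s)\ge e^{-2}s$. Squaring and integrating gives $e^{-4}\tau^3/3\le4\delta$, which is false. The two events are therefore disjoint.

By the Cameron-Martin formula and Pinsker's inequality, their conditional probabilities differ by at most $\sqrt{\tau/8}<1/2$. Hence the first has conditional probability at most $3/4$, which proves (18).

We now represent the solution of (17) by the Feynman-Kac formula for the random walk generated by $\Delta$. During each interval of length $\tau$ the walk rests with conditional probability at least $1/e$. We fix its path, apply (18) successively on the resting intervals, and then average over the walk. With Jensen's inequality this gives

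$$\|r(x,0)\|_p^p\le(1-\delta'/e)^{\lfloor T/\tau\rfloor}\max_y\|r(y,-T)\|_p^p .$$

Thus $\phi^T$ converges to a stationary solution $\phi_{st}$, and

$$\|\phi_{st}(x,0)-\phi^T(x,0)\|_p\le Ce^{-\gamma T},\tag{19}$$

with constants depending only on $p$ and $J$.

For $\alpha>0$ and large $T$, the parameters (3) and (4) do not depend on $T$. Each $\phi_n$ converges in $L^p$ as $T\to\infty$, because the Green function in (6) decays exponentially. We may therefore pass to the limit in (16).

For a bound uniform in $\alpha\ge0$, we take instead $T=N^{1/10}$. Then $\kappa T\le1$ and $\mu\ge1/(2eT)$. Equation (4) reads $b^2(1-\theta)=4\cdot10^4pN$. It gives $M\le CN^{1/4}$ and

$$\theta\ge\min\big\{\tfrac12,\ \mu^{3/2}(8\cdot10^4pN)^{-3/4}\big\}\ge\gamma N^{-9/10}.$$

Combining (16) and (19), we obtain the following.

**Theorem 3.** *(a) For $\alpha>0$, the stationary approximants and $\phi_{st}$ satisfy (16) at all times, with $\mu=\alpha$ and $\kappa=M_0=0$.*

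*(b) For all $\alpha\ge0$, the approximants started from zero at time $-N^{1/10}$ satisfy*

$$\|\phi_{st}(x,0)-S_N(x,0)\|_p\le C\exp(-\gamma N^{1/10}),$$

*where $C$ and $\gamma$ depend only on $p$ and $J$.*

The strong-coupling limit, which is an input in [2], is thus computed by the method.

## 5. Lower bounds on the error

In this section there is one site, $\alpha>0$, and $\phi=\phi_{st}$. We first show that the exponent $1/4$ is exact, by comparing how long $\phi$ and $S_N$ remember the force.

Put $D=\langle\phi^2\rangle$. The Fokker-Planck generator is symmetric with respect to the stationary density, so $\langle\phi(0)\phi(-t)\rangle$ is the Laplace transform of a positive measure. This measure has mass $D$ and first moment $v=1$. By Jensen's inequality, the correlation is at least $De^{-t/D}$. Since $\phi(-t)$ is centered and independent of the later force,

$$\|\phi(0)-R\|_2\ge\sqrt D\,e^{-t/D}\tag{20}$$

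for every $R$ which depends only on the force in $[-t,0]$.

To estimate the memory of $S_N$, we return to (7), now with $P=b^{-1}\partial_s$. For real $|z|\le0.01$ and $s'\le s$, we claim that

$$\exp\Big(-b\int_{s'}^s\operatorname{Re}F'(\chi)\Big)\le\frac5\varepsilon\,e^{-\Omega(s-s')},\qquad\Omega=\frac{b\,\varepsilon^{2/3}}{200}.\tag{21}$$

For $\rho\ge1/8$ this follows from $\operatorname{Re}F'\ge1/8-3(0.2)^2=1/200$.

For $\rho<1/8$, write $\chi=X+iy$, $H(y)=\operatorname{Im}F(X+iy)$ and $\omega=h^2-y^2$. Then $\partial_sy=-bH$ and $H'=\operatorname{Re}F'$. Moreover, $H$ is a cubic polynomial with leading coefficient $-\operatorname{Re}\zeta$. Expanding $H/\omega$ in partial fractions, we find

$$\operatorname{Re}F'+\frac{\partial_s\ln\omega}{b}=\omega\,\partial_y\frac H\omega=\omega\Big[\operatorname{Re}\zeta+\frac{H(h)}{2h(h-y)^2}-\frac{H(-h)}{2h(h+y)^2}\Big].$$

By (10) and (11), this is at least

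$$\omega\operatorname{Re}\zeta+\frac{\varepsilon h}{3\omega}\ge2\sqrt{\varepsilon h\operatorname{Re}\zeta/3}\ge\tfrac12\varepsilon^{2/3}.$$

Also $|F'|<4$, so (11) confines $y$ to $|y|\le h-\varepsilon/13$. Hence $\omega(s)/\omega(s')\le13h/\varepsilon\le5/\varepsilon$, and (21) follows by integration.

Start the system at a time $-T<-t$. Let $z'$ and $R$ be the counterparts of $z$ and $S_N(0)$ when the force is switched off before $-t$. Then $|\tilde z-\tilde z'|$ is at most $0.01$ for $s\le-t$, and at most $e^{-b(s+t)}|z(-t)|$ afterwards.

We interpolate linearly between $\tilde z$ and $\tilde z'$. The derivative $\dot u$ along the interpolation obeys

$$\partial_s\dot u=-bF'\dot u+b(1-F')(\tilde z'-\tilde z),\qquad|1-F'|<5 .$$

By (21), at time zero

$$\|\chi[\tilde z]-\chi[\tilde z']\|_2\le C\varepsilon^{-2}e^{-\Omega t}\qquad\text{on }|\zeta|=1-\varepsilon .$$

Choose $\varepsilon=A\theta$, with the constant $A$ such that $\Omega=A^{2/3}\alpha/200=3/D$, and choose $t=2AD\theta N$. For large $N$ we have $(1-\varepsilon)^{-N}\le e^{t/D}$. Cauchy's estimate and (14), applied to both $z$ and $z'$, give

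$$\|S_N(0)-R\|_2\le CM\big[2^{-N}+N\theta^{-2}e^{-2t/D}\big].$$

This bound persists as $T\to\infty$. Since $t$ is of order $N^{1/4}$, it is eventually less than half of the right-hand side of (20). Together with Theorem 3(a), this determines the rate.

**Theorem 4.** *For one site and $\alpha>0$, the stationary approximants satisfy, for all large $N$,*

$$\exp(-CN^{1/4})\le\|\phi-S_N\|_p\le\exp(-\gamma N^{1/4}).$$

One may ask whether other control functions could give the geometric rate known for the partition function [6]. Let $E_N$ be the $L^2$ distance from $\phi(0)$ to the polynomial functionals of $f$ of degree at most $2N+1$. Suppose that $E_N=O(e^{-A\sqrt N})$ for every $A$. We derive a contradiction from the classical link between decay of Hermite coefficients and analyticity [14].

On $[0,1]$ write $f=\xi+f_\perp$, where $\xi=\int_0^1f\,ds$ is independent of $f_\perp$ and of the past. Expand $\phi(s)=\sum_ka_k(s)\mathcal H_k(\xi)$ in orthonormal Hermite polynomials. These satisfy $|\mathcal H_k(\xi)|\le e^{|\xi|\sqrt k}$ for complex $\xi$.

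By stationarity, $\|a_k(s)\|_2=O(e^{-A\sqrt k})$ for every $A$, uniformly in $s$. Since $\|a_k(s)\|_6\le\|\phi\|_6$, the same holds in $L^3$. Almost surely, the series is therefore an entire function of $\xi$ with values in $L^3(0,1)$. The integral form of (1) extends by analytic continuation. Thus (1) has a continuous solution on $[0,1]$ for every complex $\xi$.

Now take $\xi=L^3(i+\eta)$ with $L$ large and $\eta$ real, and put $\phi(s)=\phi(0)+\int_0^sf_\perp+L\,U(L^2s)$. On $[0,L^2]$ we obtain

$$U'=i+\eta-(U+\epsilon_L)^3-\alpha L^{-2}(U+\epsilon_L),\qquad U(0)=0,$$

where the function $\epsilon_L$ is real and uniformly $O(1/L)$.

For $L=\infty$ and $\eta=0$ we have $U=iy$ with $y'=1+y^3$. This solution reaches $2i$ at a time $t_1>1/2$. The derivative $W=\partial_\eta U$ solves $W'=1+3y^2W$, so $W(t_1)$ is real and exceeds $1/2$. Hence, for a small $\eta_0>0$ and large $L$,

$$\operatorname{Im}U(t_1)>\tfrac32\ \text{ for }|\eta|\le\eta_0,\qquad\pm\operatorname{Re}U(t_1)>\tfrac12\eta_0\ \text{ for }\eta=\pm\eta_0 .$$

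Consider the half-strip $|\operatorname{Re}U|\le\eta_0/2$, $y=\operatorname{Im}U\ge3/2$. There, with $X=\operatorname{Re}U+\epsilon_L$,

$$y'\ge y^3/2,\qquad(\operatorname{Re}U)'=\eta+X(3y^2-X^2-\alpha L^{-2}).$$

The flow thus crosses both vertical sides strictly outwards. Classify $\eta$ by the side on which $U$ is first found outside the half-strip, from time $t_1$ on. The two classes are disjoint, nonempty and open in $[-\eta_0,\eta_0]$, so some $\eta$ belongs to neither. The corresponding solution blows up before $t_1+1<L^2$, which is the desired contradiction.

**Theorem 5.** *For one site and $\alpha>0$, there is a constant $C$ such that $E_N\ge\exp(-C\sqrt N)$ for infinitely many $N$. In particular, no choice of $\nu(q)$ and $c(q)$, order-dependent or not, gives geometric convergence in mean square.*

## 6. Concluding remarks

The low-order agreement observed in [2] has been extended to a convergence theorem for the random solution itself, with an explicit error bound that is independent of the volume. The control functions have to change with the order, and Eqs. (3)–(6) give a choice which works at every coupling.

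Since (16) does not involve $J_{xy}$, the lattice spacing $\ell$ may also decrease with the order. In at most three dimensions, renormalization requires $|\alpha|=O(1/\ell)$, and $v$ is a power of $1/\ell$. For fixed $T$ and $M_0$, and $1/\ell=o(\ln N)$, the bound (16) is $\exp(-N^{1/4-o(1)})$. The approximants then have the same continuum limit as the lattice dynamics, for which we refer to [15]. The discretization error must be added separately.

Several questions remain open. The best exponent attainable with arbitrary control functions is only located between $1/4$ and $1/2$, and the uniform exponent $1/10$ is not claimed to be optimal. The double well is covered on finite time intervals only. Finally, the numerical constants have not been optimized, and at strong coupling (16) becomes small only at very high orders.
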